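# Exact limit on the transfer of the free energy of nonequilibrium carriers to an external circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The highest efficiency with which nonequilibrium carriers can do work in an external circuit is found for an arbitrary set of conducting materials. The result covers samples of any shape, any number of carrier types, anisotropy, magnetic fields, carrier heating, and kinetic coefficients that depend on the excitation. For isothermal scalar conduction, the limit is fixed by the largest ratio of the emf of a closed circuit to a length defined by the transport numbers. The greatest work per photogenerated pair in a semiconductor with bounded doping is obtained in closed form, and a network that approaches it is constructed. The figure of merit of the best photoelectromagnetic generator is shown to equal the magnetoresistance of its material.

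---

Illumination, heating and injection store free energy in the carriers of a semiconductor, and an emf is the means by which some of this energy reaches a load [1]. Gurevich and Yurchenko [2] described emfs of different origins by a single expression. For a one-dimensional circuit with $N$ types of carrier it reads

$$
E=-\oint\sum_{k=1}^{N}t_k\,(d\tilde\varphi_k+\alpha_k\,dT_k),\qquad t_k=\frac{\sigma_k}{\sigma},\qquad \sigma=\sum_k\sigma_k , \tag{1}
$$

where $\tilde\varphi_k$, $T_k$, $\sigma_k$ and $\alpha_k$ are the electrochemical potential, temperature, conductivity and thermoelectric power of the carriers of type $k$. Equation (1) was later applied to bipolar thermoelectricity [3]. It shows whether a given circuit has an emf. It does not show how much of the stored energy can be extracted with given materials, or whether a three-dimensional structure could extract more.

Partial answers to these questions exist. The detailed-balance limits for solar cells [4,5] assume lossless transport. The role of unequal electron and hole conductivities is well understood [6], and the efficiency of a cell has been related to the selectivity of its contacts in a lumped model [7]. For two linearly coupled flows, the maximum efficiency is set by one figure of merit [8,9]. In linear response, the figure of merit of a thermoelectric composite cannot exceed those of its components [10]. Thermoelectric cascades with temperature-dependent coefficients have also been optimized [11]. To our knowledge, no exact limit has been given for arbitrary geometry when there are several nonequilibrium variables on which the kinetic coefficients themselves depend. This is the usual situation in an excited semiconductor, where the excitation changes the very ratios $t_k$ that produce the emf.

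The present paper finds this limit, proves that it cannot be lowered, and evaluates it for several mechanisms of emf.

Consider a steady state in which the partial currents are $\mathbf j_k=-\sigma_k(\nabla\tilde\varphi_k+\alpha_k\nabla T_k)$. Put $u=\tilde\varphi_N$. Describe the departure from equilibrium by a vector $\psi$ whose components $\psi_a$ are the differences $\tilde\varphi_k-\tilde\varphi_N$ and $T_k-T_0$, where $T_0$ is the lattice temperature in energy units. The total current $\mathbf j$ then obeys

$$
-\nabla u=\rho\,\mathbf j+\sum_a\beta_a\boldsymbol\xi_a,\qquad \boldsymbol\xi_a=\nabla\psi_a,\qquad \operatorname{div}\mathbf j=0 . \tag{2}
$$

Let $w$ be $T_0$ times the entropy produced by transport per unit volume and time. We shall use only the following properties.

1. The coefficients $\rho$ and $\beta_a$ are $3\times3$ tensors, not necessarily symmetric, and the symmetric part of $\rho$ is positive definite.
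2. The dissipation $w$ is a positive definite quadratic form in $\mathbf j$ and the $\boldsymbol\xi_a$.
3. All coefficients are continuous functions of $(m,\psi)$ and are smooth in $\psi$. The label $m$ runs over a compact set of available materials, such as a finite list or a range of dopings and orientations. The state $\psi$ runs over an open convex set $K$ containing $0$.

Anisotropy, the Hall effect and mutual drag of carriers are thus allowed. The $\psi_a$ may equally be any finite set of parameters of a non-Fermi distribution function for which these properties hold.

By a *device* we mean a bounded body with two contacts, filled with the available materials in any way and supporting a solution of Eq. (2). The function $\psi(\mathbf x)$ has bounded gradient, stays in a compact part of $K$, and vanishes on the contacts. As in Eq. (1), it is otherwise arbitrary, since it is determined by the excitation. The potential $u$ is constant on each contact, and no total current crosses the rest of the surface.

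Let $I$ be the current and $V$ the rise of $u$ from the entrance contact to the exit contact. Let $\mathbf j^*$ be the distribution of a unit current in the same body when its resistivity is $\rho^{\mathsf T}$ and $\beta_a=0$, and let $R$ be the corresponding resistance. Multiplying Eq. (2) by $\mathbf j^*$ and integrating, we obtain

$$
V=E-RI,\qquad E=-\int\mathbf j^*\!\cdot\sum_a\beta_a\nabla\psi_a\,d^3x . \tag{3}
$$

This is Eq. (1) for a body of any shape. The weighting-field argument is the familiar one of Shockley and Ramo (see Ref. [12]).

The power delivered to the load and the power dissipated by transport are

$$
P=IV=\int\Pi\,d^3x,\qquad D=\int w\,d^3x,\qquad 
\Pi=\mathbf j\cdot\nabla u=-\mathbf j\cdot\Big(\rho\,\mathbf j+\sum_a\beta_a\boldsymbol\xi_a\Big). \tag{4}
$$

Their sum is the free energy supplied per unit time by the excitation, less the losses to recombination and other local relaxation. For example, when $T_k=T_0$ we have $w=-\sum_k\mathbf j_k\cdot\nabla\tilde\varphi_k$, and integration by parts gives $P+D=\sum_{k<N}\int\psi_k\operatorname{div}\mathbf j_k\,d^3x$, with surface sources included. We define the efficiency as $\eta=P/(P+D)$. An upper bound on $\eta$ also bounds the efficiency referred to the gross supply.

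We shall compare three numbers. The first, $\Lambda_1$, is the supremum of $P/D$ over all devices.

The second refers to thin conductors. A *segment* is specified by a material, constant vectors $\mathbf j\ne0$ and $\boldsymbol\xi_a$, and an interval of a parameter $\tau$ along which $d\psi_a/d\tau=\mathbf j\cdot\boldsymbol\xi_a$. A *wire* is a finite chain of segments along which $\psi$ is continuous and stays in $K$. It is *closed* if $\psi=0$ at both ends. Let $\Lambda_2$ be the supremum of $\int\Pi\,d\tau\big/\!\int w\,d\tau$ over closed wires. A negative supremum in either definition is replaced by zero.

The third number comes from an observation of Ref. [2]: the voltage drop inside a nonequilibrium region is ambiguous, because it can be referred to any of the $\tilde\varphi_k$. More generally, it can be referred to $u+\Phi(\psi)$ with any function $\Phi$, and the reading at the contacts stays the same. Let $\Lambda_3$ be the infimum of those $\lambda\ge0$ for which some locally Lipschitz function $\Phi$ on $K$ satisfies

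$$
\Pi+\sum_a\frac{\partial\Phi}{\partial\psi_a}\,\mathbf j\cdot\boldsymbol\xi_a\le\lambda w \tag{5}
$$

for almost all $\psi$ and for all $m$, $\mathbf j$ and $\boldsymbol\xi_a$. This condition involves the materials alone.

The main result is as follows. *The three numbers have a common value $\Lambda$. If $\Lambda$ is finite, Eq. (5) can be satisfied with $\lambda=\Lambda$. The supremum of the efficiency over all shapes, arrangements of materials, excitations and loads is*

$$
\eta_{\max}=\frac{\Lambda}{1+\Lambda}=\frac{\sqrt{1+Z}-1}{\sqrt{1+Z}+1},\qquad Z\equiv4\Lambda(1+\Lambda). \tag{6}
$$

We prove that $\Lambda_1\le\Lambda_3\le\Lambda_2\le\Lambda_1$. The first step is in the spirit of the translation method for composites [13]. The second adapts the construction that relates Mañé's critical value to subsolutions of the Hamilton–Jacobi equation [14].

To prove $\Lambda_1\le\Lambda_3$, suppose that Eq. (5) holds and take any device. Average Eq. (5) over $\psi$ with a smooth positive kernel of small radius $\epsilon$. The coefficients are uniformly continuous, and $w$ is uniformly positive definite, near the compact set of states present in the device. The smoothed function $\Phi_\epsilon$ therefore satisfies Eq. (5) at every point of the device, with $\lambda+o(1)$ in place of $\lambda$. The integral of $\mathbf j\cdot\nabla\Phi_\epsilon(\psi)$ vanishes, because $\operatorname{div}\mathbf j=0$ and $\Phi_\epsilon$ has the same value on both contacts. Integrating and letting $\epsilon\to0$ gives $P\le\lambda D$.

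To prove $\Lambda_3\le\Lambda_2$, let $\lambda=\Lambda_2<\infty$ and assign to each wire the number

$$
\Gamma=\int(\Pi-\lambda w)\,d\tau .
$$

Then $\Gamma\le0$ for every closed wire. Any two states $\psi,\psi'$ in a compact convex part of $K$ can be joined by a single segment. It is enough to take a unit vector $\mathbf j$, the gradients $\boldsymbol\xi_a=\mathbf j\,(\psi_a'-\psi_a)/|\psi'-\psi|$, and an interval of length $|\psi'-\psi|$. On this segment $|\Gamma|\le C|\psi'-\psi|$.

Define $S(\psi)$ as the supremum of $\Gamma$ over wires leading from $0$ to $\psi$. It is finite, since every such wire can be closed by the same additional segment. Appending a joining segment gives $S(\psi')\ge S(\psi)-C|\psi'-\psi|$. Thus $S$ is locally Lipschitz and, by Rademacher's theorem, differentiable almost everywhere. At a point of differentiability, append an arbitrary short segment:

$$
S(\psi_a+\tau\,\mathbf j\cdot\boldsymbol\xi_a)\ge S(\psi)+\tau(\Pi-\lambda w)+o(\tau).
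$$

Letting $\tau\to0$ gives Eq. (5) with $\Phi=-S$. For $\mathbf j=0$, Eq. (5) holds trivially.

To prove $\Lambda_2\le\Lambda_1$, we must turn a closed wire into a three-dimensional device. In any segment, the replacement $(\mathbf j,\boldsymbol\xi_a,\tau)\to(s\mathbf j,s\boldsymbol\xi_a,\tau/s^2)$ with $s\ne0$ changes neither the path of $\psi$ nor the integrals of $\Pi$ and $w$. Choose a $z$ axis perpendicular to none of the vectors $\mathbf j$, and use this freedom to make $j_z=1$ in every segment. We can then identify $\tau$ with $z$, and the broken line $\mathbf X(z)$ with $d\mathbf X/dz=\mathbf j$ does not cross itself.

Let the body consist of the points $\mathbf X(z)+\mathbf y$, where $\mathbf y$ is perpendicular to the $z$ axis and $|\mathbf y|<b$. Its end discs are the contacts, and the material at height $z$ is that of the corresponding segment. The piecewise constant field $\mathbf j(z)$ is solenoidal, is tangent to the side surface, and carries the current $\pi b^2$. Along the wire put

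$$
\mathbf f(z)=-\rho\,\mathbf j-\sum_a\beta_a\boldsymbol\xi_a,\qquad U(z)=\int_0^z\mathbf j\cdot\mathbf f\,dz ,
$$

and in the body put

$$
\psi_a^{\,b}=\psi_a(z)+\vartheta(z)\,\boldsymbol\xi_a\cdot\mathbf y,\qquad u^b=U(z)+\vartheta(z)\,\mathbf f(z)\cdot\mathbf y . \tag{7}
$$

Here $\vartheta=\min(1,\ell/b)$, and $\ell$ is the distance in $z$ to the nearest end of a segment.

These functions are continuous, their gradients are bounded uniformly in $b$, and $\psi^b$ stays in a compact part of $K$ for small $b$. Where $\vartheta=1$, differentiation gives $\nabla\psi^{\,b}_a=\boldsymbol\xi_a$ and $\nabla u^b=\mathbf f+O(b)$. The rest of the body is a fraction $O(b)$ of its volume. Hence the residual

$$
\mathbf s=\nabla u^b+\rho\,\mathbf j+\sum_a\beta_a\nabla\psi_a^{\,b},
$$

with the coefficients taken at $\psi^b$, has mean square $O(b)$.

Now keep $\psi^b$ and the contact potentials fixed. Equation (2) becomes a coercive linear problem for $u$, so it has a unique solution $u^b+\delta u$, $\mathbf j+\delta\mathbf j$. The corrections obey $\rho\,\delta\mathbf j=-\nabla\delta u-\mathbf s$ and $\int\delta\mathbf j\cdot\nabla\delta u\,d^3x=0$. Consequently

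$$
\int\delta\mathbf j\cdot\rho\,\delta\mathbf j\,d^3x=-\int\delta\mathbf j\cdot\mathbf s\,d^3x ,
$$

and $\delta\mathbf j$ also has mean square $O(b)$. For this exact solution,

$$
P=\pi b^2\Big[\int\Pi\,d\tau+O(b^{1/2})\Big],\qquad D=\pi b^2\Big[\int w\,d\tau+O(b^{1/2})\Big].
$$

The limit $b\to0$ completes the proof.

A first consequence is a complete criterion for the absence of an emf. By Eq. (3), $E$ vanishes in every device exactly when $\Lambda=0$. For $\lambda=0$, Eq. (5) can hold only if its terms linear in $\boldsymbol\xi_a$ vanish, and this is also sufficient. Therefore *no emf is possible if and only if every $\beta_a$ is a scalar equal to $\partial\Phi/\partial\psi_a$, with one function $\Phi$ for all the materials*. This extends the total-differential condition of Ref. [2]. Equation (6) gives the efficiency that becomes available when the condition fails.

For the applications, write the left side of Eq. (5) as $-\mathbf j\cdot\mathbf Y$, where $\mathbf Y=-\nabla(u+\Phi)$. We need one algebraic fact. For complex vectors $A$ and $B$, put $F=\sum_i\bar A_iB_i$. The least $\lambda\ge0$ such that

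$$
-\operatorname{Re}\Big(\overline{\textstyle\sum_i A_i\zeta_i}\;\textstyle\sum_i B_i\zeta_i\Big)\le\lambda\sum_i|\zeta_i|^2
$$

for all $\zeta$ is given by

$$
2\lambda=\sqrt{|A|^2|B|^2-(\operatorname{Im}F)^2}-\operatorname{Re}F . \tag{8}
$$

Indeed, the Hermitian form on the left has rank at most two. Its trace is $-\operatorname{Re}F$, and the trace of its square is $[|A|^2|B|^2+\operatorname{Re}(F^2)]/2$. These determine its eigenvalues. For real $A$ and $B$, real $\zeta$ suffice.

We start with isothermal conduction and scalar conductivities. Put $c_k=\partial\Phi/\partial\psi_k$ for $k<N$, and fix $c_N$ by $\sum_kc_k=1$. Then $\mathbf Y=\sum_kc_k\mathbf j_k/\sigma_k$ and $w=\sum_kj_k^2/\sigma_k$. Apply Eq. (8) to each Cartesian component with $\zeta_k=j_k/\sqrt{\sigma_k}$, so that $F=1$. The result is

$$
1+Z=\min_\Phi\ \sup_{m,\psi}\ \sum_{k=1}^N\frac{c_k^2}{t_k}. \tag{9}
$$

Here and below, a supremum involving $\Phi$ disregards sets of $\psi$ of measure zero.

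The description by wires gives a second expression, which contains Eq. (1) directly. Put $\psi_N=0$ and define the length of a closed circuit by

$$
\mathcal L=\oint ds,\qquad ds^2=\sum_kt_k\,d\psi_k^2-\Big(\sum_kt_k\,d\psi_k\Big)^2 . \tag{10}
$$

With $\bar{\boldsymbol\xi}=\sum_kt_k\boldsymbol\xi_k$, we have $\mathbf j_k=t_k\mathbf j-\sigma_k(\boldsymbol\xi_k-\bar{\boldsymbol\xi})$, and hence

$$
w=\frac{j^2}{\sigma}+\sigma\sum_kt_k|\boldsymbol\xi_k-\bar{\boldsymbol\xi}|^2 .
$$

In terms of the ohmic drop $dV_R=j^2d\tau/\sigma$, the Cauchy–Schwarz inequality gives

$$
\int\Pi\,d\tau=E-V_R,\qquad\int w\,d\tau\ge V_R+\int\frac{ds^2}{dV_R}\ge V_R+\frac{\mathcal L^2}{V_R}.
$$

Equality is approached by taking $\boldsymbol\xi_k$ parallel to $\mathbf j$ and subdividing the wire so that $dV_R/ds$ is nearly constant. For $E>0$, the maximum $\lambda$ of $(E-V_R)/(V_R+\mathcal L^2/V_R)$ over $V_R$ satisfies $E^2=4\lambda(1+\lambda)\mathcal L^2$. Thus

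$$
\sqrt Z=\sup\frac{E}{\mathcal L}, \tag{11}
$$

where the supremum is over closed polygons in $K$ with a material assigned to each side. A polygon need not pass through $0$, since it can be traversed many times and joined to $0$ once.

The emfs (1) of one-dimensional circuits therefore determine the limit for every three-dimensional structure. Similar ratios of a loop integral to a thermodynamic length occur for slowly driven heat engines [15]. Equation (11) concerns steady states and requires no slow-driving or weak-excitation expansion.

Consider next electrons and holes, with $u=\tilde\varphi_n$, $\psi=\tilde\varphi_p-\tilde\varphi_n$ and $t=\sigma_p/\sigma$. Then $e\psi$ is the splitting of the quasi-Fermi levels. Since there is only one state variable, $c=\Phi'(\psi)$ can be chosen separately at each $\psi$.

The sum in Eq. (9) is now $1+(t-c)^2/[t(1-t)]$. Let $t_\pm=\sin^2\theta_\pm$ be the extreme values of $t$ available at the splitting $\psi$, and put $d_\pm=\sqrt{t_\pm(1-t_\pm)}$. The best $c$ lies between $t_-$ and $t_+$. For such $c$, the function $(t-c)/\sqrt{t(1-t)}$ increases with $t$, so the optimum makes its two extreme values equal and opposite. This gives

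$$
c(\psi)=\frac{t_+d_-+t_-d_+}{d_++d_-},\qquad\sqrt{Z(\psi)}=\frac{t_+-t_-}{d_++d_-}=\tan(\theta_+-\theta_-). \tag{12}
$$

At fixed $\psi$, this is the counterpart of the figure of merit of a thermocouple [8,9]. Let $\lambda(\psi)$ and $\eta(\psi)$ be the values associated with $Z(\psi)$ by Eq. (6).

Keeping the dependence on $\psi$ yields more than a bound on the overall efficiency. We have

$$
w=\mathbf j\cdot\mathbf Y-(\mathbf j_p-c\,\mathbf j)\cdot\nabla\psi ,
$$

so the local inequality $-\mathbf j\cdot\mathbf Y\le\lambda(\psi)w$ is equivalent to

$$
-\mathbf j\cdot\mathbf Y\le-\eta(\psi)\,(\mathbf j_p-c\,\mathbf j)\cdot\nabla\psi .
$$

The integral of the left side is $P$. The term $\eta c\,\mathbf j\cdot\nabla\psi$ integrates to zero, because $\eta c\nabla\psi$ is the gradient of a function of $\psi$. Finally, $\operatorname{div}\mathbf j_p=e(g-r)$, where $g\ge0$ is the photogeneration rate and $r$ is the net recombination rate, both including surface terms. Integration by parts gives

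$$
P\le e\int h(\psi)\,(g-r)\,d^3x,\qquad h(\psi)=\int_0^\psi\eta(\psi')\,d\psi' . \tag{13}
$$

The second law of thermodynamics gives only the same inequality with $\psi$ in place of $h(\psi)$. Since $r$ has the sign of $\psi$, Eq. (13) implies $P\le eGh(\infty)$, where $G=\int g\,d^3x$.

Take a nondegenerate semiconductor with constant mobilities $\mu_n$ and $\mu_p$, so that $np=n_i^2e^{\psi/v}$ with $v=T_0/e$. Suppose that $|p-n|\le N_d$. This holds under local neutrality if the net doping is nowhere greater than $N_d$ in magnitude. The extreme values of $p/n$ are $e^{\pm2\chi}$, where $\sinh\chi=N_d/(2\sqrt{np})$. Hence $\tan\theta_\pm=\sqrt{\mu_p/\mu_n}\,e^{\pm\chi}$, and Eq. (12) becomes

$$
Z(\psi)=Z_0e^{-\psi/v},\qquad Z_0=\frac{\mu_n\mu_p}{(\mu_n+\mu_p)^2}\,\frac{N_d^2}{n_i^2}. \tag{14}
$$

With $M=\sqrt{1+Z}$, we have $\eta\,d\psi=-2vM\,dM/(M+1)^2$. It follows that

$$
\frac{P}{eG}\le h(\infty)=v\left[2\ln\frac{M_0+1}{2}-\frac{M_0-1}{M_0+1}\right],\qquad M_0=\sqrt{1+Z_0}. \tag{15}
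$$

This holds for any intensity of light, any recombination mechanism, and any number and arrangement of junctions. For large $Z_0$,

$$
h(\infty)=U_{pn}-v\left[1+\ln\frac{4(\mu_n+\mu_p)^2}{\mu_n\mu_p}\right]+O(vZ_0^{-1/2}), \tag{16}
$$

where $U_{pn}=v\ln(N_d^2/n_i^2)$ is the equilibrium contact potential. For example, $N_d/n_i=10^6$, $\mu_n=3\mu_p$ and $v=25.85$ mV give $U_{pn}\approx0.71$ V and $h(\infty)\approx0.61$ V.

*The constant in Eq. (15) cannot be lowered, even if light is the only source of pairs and recombination the only sink.* This needs a separate proof. The integral $h$ resembles the one for an infinite thermoelectric cascade [11]. In a cascade, however, heat can pass between electrically insulated stages, whereas electron–hole pairs cannot.

We use a network of one-dimensional conductors joined at points, to which the derivation of Eq. (13) applies unchanged. Consider a conductor without generation or recombination. Let it carry a total current $I$ and a hole current $I_p>tI$. Along an element of resistance $dR$,

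$$
d\psi=-\frac{I_p-tI}{t(1-t)}\,dR,\qquad du=-\frac{I-I_p}{1-t}\,dR=\Big[t-\frac{t(1-t)I}{I_p-tI}\Big]\,|d\psi| . \tag{17}
$$

Fix $\psi_0>0$ and divide $[0,\psi_0]$ into layers of small width $\Delta$. Span layer $i$, from its upper level to its lower level, by two conductors with the extreme $p$-type and $n$-type dopings. Give them the currents

$$
I=\pm I_i,\qquad I_p=I_i(\pm t_\pm+a\,d_\pm),\qquad a=\frac{1+M}{\sqrt Z},
$$

with the coefficients evaluated at the upper level. Equation (17) fixes their resistances. It also shows that $u$ rises along them by $\Delta u_\pm=(t_\pm\mp d_\pm/a)\Delta+O(\Delta^2)$. Together the two conductors carry no net charge. They carry the pair current $J=I_i(d_++d_-)(\sqrt Z+a)$, and

$$
I_i(\Delta u_+-\Delta u_-)=J\Delta\,\frac{\sqrt Z-1/a}{\sqrt Z+a}+O(J\Delta^2)=J\eta\Delta+O(J\Delta^2). \tag{18}
$$

By Eq. (17), each $\Delta u_\pm$ is a continuous, strictly monotonic function of the corresponding $I_p$. Arbitrarily small changes of the hole currents therefore give $\Delta u_\pm=\nu_i^\pm\delta$, with integers $\nu_i^\pm$ and one sufficiently small $\delta$. After this adjustment, scale the currents so that $J$ is the same in every layer.

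Introduce nodes $(i,q)$ with $\psi=i\Delta$ and $u=q\delta$. Join each node with $i\ge1$ to the nodes $(i-1,\,q+\nu_i^\pm)$ by the two conductors of layer $i$. Each intermediate node receives one conductor of each type and sends out one of each type, so it conserves electrons and holes separately. Light creates pairs at the rate $J/e$ at each top node. They recombine at the bottom nodes, which are ohmic contacts. The current crossing a cut between $q$ and $q+1$ is $I_0=\sum_iI_i(\nu_i^+-\nu_i^-)$, and Eq. (18) gives

$$
I_0\delta=J\,[\,h(\psi_0)+O(\Delta)\,].
$$

Now keep only the nodes with $1\le q\le Q$ and the conductors between them. The current balance is disturbed at a number of nodes near each end, and this number does not depend on $Q$. Connect each such node to the nearer terminal, at $u=0$ or $u=Q\delta$, by a lead carrying the missing total current.

Such a lead always exists. One conductor, with $I_p$ large enough, brings $\psi$ to zero. The remaining voltage is matched by a resistor and, if necessary, by finitely many illuminated two-conductor cells of the kind used in the first layer. Any remaining imbalance of pairs at a node is removed by additional illumination or recombination there.

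The extra light needed for all these corrections does not depend on $Q$. Hence $P=I_0Q\delta$ and $eG=QJ+O(1)$. Letting $Q\to\infty$ and then $\Delta\to0$ gives $P/eG\to h(\psi_0)$. Since $\psi_0$ is arbitrary, Eq. (15) is sharp.

The same argument takes unavoidable recombination into account. Suppose that wherever $\psi>0$ the absorber obeys $r\ge g\,(e^{\psi/v}-1)/(e^{\psi_{\rm oc}/v}-1)$, as in the detailed-balance model with open-circuit splitting $\psi_{\rm oc}$. Then Eq. (13) gives

$$
\frac{P}{eG}\le\max_{\psi\ge0}\ h(\psi)\left[1-\frac{e^{\psi/v}-1}{e^{\psi_{\rm oc}/v}-1}\right]. \tag{19}
$$

The network approaches this value when ideal absorbers are placed at its top nodes. Replacing $h(\psi)$ by $\psi$ gives the Shockley–Queisser expression [4]. Equation (19) is strictly smaller at every finite doping.

With three or more types of carrier, the minimization in Eq. (9) can no longer be done separately at each state, because the $c_k$ must be derivatives of one function. The difference matters even for a single material, for which pointwise minimization would give $c_k=t_k$ and $Z=0$.

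Consider a homogeneous nondegenerate intrinsic semiconductor with two hole subbands of mobilities $\mu_1>\mu_2$. Then $np_k\propto e^{\psi_k/v}$ and $n=p_1+p_2$, and we take $K$ to be the whole plane. The transport numbers depend only on $\psi_1-\psi_2$. The total hole transport number $t=t_1+t_2$ ranges between $\mu_2/(\mu_n+\mu_2)$ and $\mu_1/(\mu_n+\mu_1)$.

For an upper bound, take $\Phi=c\,v\ln[n(\mu_1p_1+\mu_2p_2)]$ with constant $c$. Then $c_k=c\,t_k/t$ for $k=1,2$, and the sum in Eq. (9) equals $1+(t-c)^2/[t(1-t)]$. Thus $Z$ does not exceed the value (12) for this range of $t$.

For a lower bound, use Eq. (11) with a rectangle whose long sides lie on the lines $\psi_1-\psi_2=\pm L$. On these sides $dE=-t\,d\psi_1$ and $ds=\sqrt{t(1-t)}\,|d\psi_1|$. The contributions of the other two sides do not depend on the length of the rectangle. Letting this length and then $L$ tend to infinity gives the same value. Therefore

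$$
\sqrt Z=\frac{\sqrt{\mu_n}\,(\sqrt{\mu_1}-\sqrt{\mu_2})}{\mu_n+\sqrt{\mu_1\mu_2}} . \tag{20}
$$

The existence of an emf here is analogous to the path dependence of liquid-junction potentials in mixed electrolytes [16]. Equation (20) shows that, within this model, the homogeneous crystal has exactly the same limit as a couple of two intrinsic materials with hole mobilities $\mu_1$ and $\mu_2$.

A homogeneous material also develops an emf in a uniform magnetic field. This is the photoelectromagnetic effect [17]. Represent vectors perpendicular to the field by complex numbers. For isotropic Drude carriers,

$$
-\nabla\tilde\varphi_k=(1+i\gamma_k)\,\frac{j_k}{\sigma_k},\qquad w=\sum_k\frac{|j_k|^2}{\sigma_k},
$$

where $\sigma_k$ is the zero-field conductivity and $\gamma_k=\pm\mu_kB$ according to the sign of the charge. Equation (8) gives

$$
(1+2\lambda)^2=\sigma\sum_k\frac{c_k^2(1+\gamma_k^2)}{\sigma_k}-\Big(\sum_kc_k\gamma_k\Big)^2=\sigma\sum_k\frac{c_k^2+c_k'^2}{\sigma_k}, \tag{21}
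$$

where $c_k'=t_k\sum_lc_l\gamma_l-c_k\gamma_k$. The components along the field give the same expression without the $c_k'$, so they impose a weaker condition.

Let $\rho_B=\big[\sum_k\sigma_k/(1+i\gamma_k)\big]^{-1}$ be the complex resistivity, and choose

$$
c_k+ic_k'=\frac{\rho_B\sigma_k}{1+i\gamma_k}.
$$

Then $\sum_kc_k=1$ and $\sum_kc_k'=0$. The imaginary part of the identity $(c_k+ic_k')(1+i\gamma_k)=\rho_B\sigma_k$ shows that this choice agrees with the definition of $c'_k$. Its real part shows that the derivative of the form (21) with respect to $c_k$ is

$$
\frac{2\sigma(c_k-\gamma_kc_k')}{\sigma_k}=2\sigma\operatorname{Re}\rho_B ,
$$

the same for every $k$. The form is convex, so this is its minimum subject to $\sum_kc_k=1$. By Euler's identity for a quadratic form, the minimum equals $\sigma\operatorname{Re}\rho_B$. Hence

$$
Z=\frac{\rho_{xx}(B)-\rho(0)}{\rho(0)} . \tag{22}
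$$

*The figure of merit of the best photoelectromagnetic generator of any shape is the relative transverse magnetoresistance of the material.* This holds for any $N$ when the $t_k$ do not depend on $\psi$, since $\Phi$ can then be taken linear. For $N=2$ it holds at each level of excitation, and it supplies the function $\eta(\psi)$ for Eq. (13). In an intrinsic bipolar semiconductor, $Z=\mu_n\mu_pB^2$ at every level.

We now restore the thermal effects of Eq. (1), with scalar coefficients. If $\kappa_k$ is the thermal conductivity of the carriers of type $k$, then

$$
w=\sum_k\frac{T_0}{T_k}\Big[\frac{j_k^2}{\sigma_k}+\frac{\kappa_k(\nabla T_k)^2}{T_k}\Big],\qquad
\mathbf Y=\sum_k\Big[\frac{c_k\mathbf j_k}{\sigma_k}+\Big(c_k\alpha_k-\frac{\partial\Phi}{\partial T_k}\Big)\nabla T_k\Big].
$$

Apply Eq. (8) with the variables $j_k\sqrt{T_0/(T_k\sigma_k)}$ and $\sqrt{T_0\kappa_k}\,\nabla T_k/T_k$. The exact limit for the full model underlying Eq. (1) is

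$$
\Lambda=\frac1{2T_0}\min_\Phi\sup_{m,\psi}\left\{\left[\sum_l\sigma_lT_l\;\sum_k\left(\frac{T_kc_k^2}{\sigma_k}+\frac{T_k^2}{\kappa_k}\Big(c_k\alpha_k-\frac{\partial\Phi}{\partial T_k}\Big)^2\right)\right]^{1/2}-\sum_kc_kT_k\right\}. \tag{23}
$$

It covers photovoltaic, thermoelectric and hot-carrier emfs, acting separately or together. As a check, take $N=1$ and a small range of temperatures. Then

$$
Z=\min_{\alpha_0}\max_m\frac{\sigma T_0(\alpha-\alpha_0)^2}{\kappa}
=\max_{m,m'}\frac{T_0(\alpha-\alpha')^2}{\big(\sqrt{\kappa/\sigma}+\sqrt{\kappa'/\sigma'}\big)^2},
$$

which is Ioffe's figure of merit for the best available thermocouple [8]. The second equality holds because the intervals $|\alpha_0-\alpha|\le\sqrt{Z\kappa/(\sigma T_0)}$ have a common point exactly when every two of them meet.

These results rest on the local transport law (2), so they do not cover ballistic transport or bulk photogalvanic currents. A selective contact or a space-charge layer obeys the upper bounds only if its local properties are included among the materials $m$. In particular, Eq. (15) does not apply to heterojunction contacts, or to accumulation layers in which $|p-n|>N_d$. The general limit (6) is approached when the distribution of sources and sinks can be chosen freely. The limits (15) and (19) are approached with illumination and recombination alone.

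Within this scope, the available materials determine exactly how much of the free energy of nonequilibrium carriers can reach an external circuit. Every function $\Phi$ in Eq. (5) gives an upper bound valid for all devices, every closed wire gives an efficiency that can be approached, and the best bounds of the two kinds coincide.

---

[1] J. Tauc, *Photo- and Thermoelectric Effects in Semiconductors*, Pergamon, Oxford (1962).

[2] Yu. G. Gurevich and V. B. Yurchenko, Sov. Phys. Semicond. **25**, 1268 (1991); arXiv:cond-mat/9706181.

[3] Yu. G. Gurevich, O. Yu. Titov, G. N. Logvinov, and O. I. Lyubimov, Phys. Rev. B **51**, 6999 (1995); arXiv:cond-mat/9504066.

[4] W. Shockley and H. J. Queisser, J. Appl. Phys. **32**, 510 (1961).

[5] T. Markvart, "Thermodynamic limit on the open circuit voltage of solar cells," arXiv:2409.02713.

[6] U. Würfel, A. Cuevas, and P. Würfel, IEEE J. Photovolt. **5**, 461 (2015).

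[7] R. Brendel and R. Peibst, IEEE J. Photovolt. **6**, 1413 (2016).

[8] A. F. Ioffe, *Semiconductor Thermoelements and Thermoelectric Cooling*, Infosearch, London (1957).

[9] O. Kedem and S. R. Caplan, Trans. Faraday Soc. **61**, 1897 (1965).

[10] D. J. Bergman and O. Levy, J. Appl. Phys. **70**, 6821 (1991).

[11] T. C. Harman, J. Appl. Phys. **29**, 1471 (1958); G. J. Snyder and T. S. Ursell, Phys. Rev. Lett. **91**, 148301 (2003).

[12] J. C. W. Song and L. S. Levitov, Phys. Rev. B **90**, 075415 (2014).

[13] G. W. Milton, *The Theory of Composites*, Cambridge University Press, Cambridge (2002).

[14] G. Contreras, R. Iturriaga, G. P. Paternain, and M. Paternain, Geom. Funct. Anal. **8**, 788 (1998).

[15] K. Brandner and K. Saito, Phys. Rev. Lett. **124**, 040602 (2020); P. Terrén Alonso, P. Abiuso, M. Perarnau-Llobet, and L. Arrachea, PRX Quantum **3**, 010326 (2022).

[16] D. A. MacInnes, *The Principles of Electrochemistry*, Reinhold, New York (1939).

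[17] I. K. Kikoin and S. D. Lazarev, Sov. Phys. Usp. **21**, 297 (1978).
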